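\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\fmod}{mod}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Zero intersections and the Jordan-H\"older property\\ for exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

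\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Br\"ustle, Hassoun and Tattar that diamond exact categories and Krull-Schmidt Artin-Wedderburn exact categories have the Jordan-H\"older property. One induction reduces both cases to pairs of maximal subobjects with zero intersection, and no chain condition is assumed. We also show that an Artin-Wedderburn category need not be diamond, so that the original passage from one case to the other has to be avoided. Finally, we give a counterexample to the converse stated for Nakayama algebras, and prove a corrected version.
\end{abstract}

\section{Introduction}

The theorem of Jordan and H\"older says that the simple factors of a finite group do not depend on the composition series from which they are read off. The textbook proof intersects the penultimate terms of two series and compares both with a series through that intersection. In an exact category, two admissible subobjects may have no largest common admissible subobject, and the theorem itself may fail \cite[Example 6.9]{BHLR}.

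Several conditions are known to restore it. Hassoun and Roy \cite{HR} assume that intersections and sums are admissible. For categories whose objects have finite length, Enomoto \cite{E22} characterises the property by the freeness of the Grothendieck monoid, and this is carried over to extriangulated categories in \cite{BHST}. Br\"ustle, Hassoun and Tattar \cite{BHT} work with the set $\Int_X(A,B)$ of all maximal common subobjects of $A$ and $B$. They use it to define \emph{diamond} and \emph{Artin-Wedderburn} exact categories (Definitions \ref{def:diamond} and \ref{def:AW}). Our purpose is to prove their Jordan-H\"older theorem \cite[Theorems 5.11 and 6.8]{BHT} more simply.

\begin{theorem}[Theorems \ref{thm:diamond} \& \ref{thm:AW}]\label{main}
An exact category $(\A,\E)$ has the Jordan-H\"older property in each of the following cases:
\begin{enumerate}
\item[a)] it is a diamond exact category,
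\item[b)] it is Krull-Schmidt and Artin-Wedderburn.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{BHT}. For a), it adapts the classical argument, in the form given in \cite{Pa}, by two successive inductions, each of which chooses an element of $\Int_X(A,B)$. For b), it sets out to verify the diamond axiom.

We keep the classical idea of rerouting a composition series through a common subobject. The point is that \emph{any} non-zero common subobject $R$ will do, because the induction hypothesis applies to $X/R$ as well as to $A$ and $B$. So we need neither a maximal $R$ nor any knowledge of $A/R$ and $B/R$. The hypotheses on a pair $A,B$ are used only when its intersection is zero.

\begin{proposition}[Proposition \ref{prop:key}]
Suppose that, in an object $X$ with a composition series, every subobject other than $X$ lies in a maximal one. Suppose also that a composition series can be rerouted, with the same factors, between any two maximal subobjects with zero intersection. Then the Jordan-H\"older property holds.
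\end{proposition}

Zero intersection forces $X$ to have length two in case a), and to be semisimple in case b), so the rerouting is immediate. The first hypothesis is automatic for $\E$-Noetherian categories, and we verify it in general. Beyond the elementary properties of exact categories, the proof uses only Noether's isomorphism and, for b), the uniqueness of Krull-Schmidt decompositions.

This route also avoids two difficulties in \cite{BHT}. The proof of a) given there takes for granted that $\Int_X(A,B)$ is non-empty. The reduction of b) to a) cannot succeed, as Example \ref{ex:notdiamond} gives a Krull-Schmidt Artin-Wedderburn category which is not diamond.

We end with a supplement, on which Theorem \ref{main} does not depend. A converse of b) for Nakayama algebras is stated in \cite[Theorem 6.12]{BHT}. It fails for $k[t]/(t^3)$ (Example \ref{ex:notAW}), and we replace it by the following.

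\begin{theorem}[Theorem \ref{thm:Nakayama}]
For a Nakayama algebra $\Lambda$, an exact structure $\E$ on $\fmod\Lambda$ is Artin-Wedderburn if and only if it is Jordan-H\"older and every morphism from an indecomposable module which is not $\E$-simple to an $\E$-simple module vanishes on a non-zero $\E$-subobject.
\end{theorem}

\section{Background}

In this section we fix terminology. Throughout, $(\A,\E)$ is an exact category in the sense of Quillen; our reference is \cite{Bu}. Admissible monics and epics are written $\mono$ and $\epi$.

\subsection{The poset of $\E$-subobjects}

\begin{definition}
An \emph{$\E$-subobject} of $X$, or simply a \emph{subobject}, is an admissible monic $U\mono X$, taken up to isomorphism over $X$. The subobjects form a poset $\cP_X$, in which $U\le V$ means that $U\mono X$ factors through $V\mono X$ by an admissible monic. A subobject is \emph{maximal} if it is maximal in $\cP_X\setminus\{X\}$. The object $X$ is \emph{$\E$-simple} if $\cP_X$ has exactly two elements, and \emph{$\E$-semisimple} if it is a finite direct sum of $\E$-simple objects.
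\end{definition}

Since split sequences are admissible, $\E$-simple objects are indecomposable.

\begin{definition}\cite[Definition 5.5]{BHT}
For a non-empty family of subobjects of $X$, we write $\Int_X$ for the set of maximal elements among their common lower bounds in $\cP_X$. For the empty family, $\Int_X$ is defined to be $\{0\}$.
\end{definition}

We say that $A,B\in\cP_X$ have \emph{zero intersection} if $0$ is their only common lower bound. This is the same as $0\in\Int_X(A,B)$, and also the same as $\Int_X(A,B)=\{0\}$.

\subsection{Jordan-H\"older property}

\begin{definition}
A \emph{chain of length $n$} of $X$ is a sequence $0=X_0<X_1<\dots<X_n=X$ in $\cP_X$. It \emph{passes through} each $X_i$. It is a \emph{composition series} if its \emph{factors} $X_i/X_{i-1}$ are $\E$-simple. Two composition series are \emph{equivalent} if their factors agree as multisets of isomorphism classes. We call $(\A,\E)$ \emph{Jordan-H\"older} if any two composition series of one object are equivalent.
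\end{definition}

Objects are not required to have a composition series.

\section{General results}

We recall the correspondence between the subobjects of an object and those of a quotient, and then carry out the induction common to both parts of Theorem \ref{main}.

\subsection{Isomorphism theorem}

The next lemma is standard, see \cite[Proposition 2.5]{E22} or \cite[Proposition 3.8]{BHT}. We include the argument for completeness.

\begin{lemma}\label{lem:iso}
For $R\le X$, the map $M\mapsto M/R$ is an isomorphism of posets from $\{M\mid R\le M\le X\}$ to $\cP_{X/R}$, and $(N/R)/(M/R)\cong N/M$ whenever $R\le M\le N\le X$.
\end{lemma}

\begin{proof}
Noether's isomorphism \cite[Lemma 3.5]{Bu} states that $R\mono M\mono N$ induces an admissible sequence $M/R\mono N/R\epi N/M$. This gives the formula and shows that the map preserves order. It is injective, since $M$ is the kernel of $X\epi (X/R)/(M/R)$. Now let $V\le N/R$, and let $M\le N$ be the kernel of the composite $N\epi N/R\epi (N/R)/V$. Then $M\to V$ is a pullback of $N\epi N/R$, hence an admissible epic with kernel $R$. Thus $R\le M\le N$ and $V=M/R$. So the map is surjective (take $N=X$) and its inverse preserves order.
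\end{proof}

In particular, $A\le X$ is maximal exactly when $X/A$ is $\E$-simple. Moreover, a composition series of $X$ through $R$ amounts to a composition series of $R$, its part \emph{below} $R$, together with one of $X/R$, its part \emph{above} $R$. Either part may be replaced by an equivalent series without changing the other.

\subsection{Reduction to zero intersections}

\begin{proposition}\label{prop:key}
Assume that every object $X$ with a composition series satisfies:
\begin{enumerate}
\item[(M)] every subobject $U<X$ lies in a maximal subobject,
\item[(Z)] if $A\ne B$ are maximal subobjects of $X$ with zero intersection, then each composition series through $A$ is equivalent to one through $B$.
\end{enumerate}
Then, for every composition series $\sigma$ of an object $X$ and every $U\le X$, some composition series equivalent to $\sigma$ passes through $U$. Consequently $(\A,\E)$ is Jordan-H\"older.
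\end{proposition}

\begin{proof}
We use induction on the length $n$ of $\sigma$, freely replacing $\sigma$ by equivalent series. There is nothing to do if $U=X$, which covers $n=0$. Otherwise, choose a maximal subobject $B\ge U$ by (M), and let $A$ be the penultimate term of $\sigma$.

We first make $\sigma$ pass through $B$. By (Z), we need only consider the case where $A\neq B$ and there is a subobject $0\ne R\le A,B$. By induction, the part of $\sigma$ below $A$ can be made to pass through $R$. As $R\ne0$, the part above $R$ then has length less than $n$, so it can be made to pass through $B/R$.

Once $\sigma$ passes through $B$, its part below $B$ has length $n-1$, and can be made to pass through $U$. This proves the first claim.

Now let $\tau$ be a second composition series of $X\neq 0$, with penultimate term $B$. We may assume that $\sigma$ passes through $B$. Both series then end with the factor $X/B$, and their parts below $B$ are equivalent by induction on $n$.
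\end{proof}

\begin{remark}
Condition (M) holds whenever $\cP_X$ satisfies the ascending chain condition. If every $\cP_X$ satisfies both chain conditions, then every object has a composition series, so (Z) is also necessary for the Jordan-H\"older property.
\end{remark}

\section{The diamond exact categories}

\begin{definition}\cite[Definition 5.7]{BHT}\label{def:diamond}
An exact category is \emph{diamond} if, for all distinct maximal subobjects $A,B$ of an object $X$ and all $Y\in\Int_X(A,B)$, the objects $A/Y$ and $B/Y$ are $\E$-simple and the pairs $(A/Y,\,X/A)$ and $(B/Y,\,X/B)$ agree up to order and isomorphism.
\end{definition}

For $Y=0$, the axiom says that $0<A<X$ is the only composition series through $A$, and that it is equivalent to $0<B<X$. This is (Z), so Theorem \ref{main}\,a) is already proved for $\E$-Noetherian categories. The rest of this section serves only to obtain (M) without a chain condition. We use graphs of morphisms, a device which appears for another purpose in \cite[Section 4]{BHT}.

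\begin{remark}\label{rem:graph}
Let $g\colon U\to T$ be any morphism with $T$ an $\E$-simple object. Its graph
$\Gamma_g=\left[\begin{smallmatrix}1\\ g\end{smallmatrix}\right]\colon U\mono U\oplus T$
has cokernel $T$, so it is a maximal subobject. Comparing components shows that $g$ vanishes on every common subobject of $\Gamma_0=U$ and $\Gamma_g$.
\end{remark}

\begin{lemma}\label{lem:chain}
In a diamond exact category, let $U$ have a chain $U_0<\dots<U_m$ of length $m\ge1$, and let $T$ be $\E$-simple. Then each $f\colon U\to T$ vanishes on some $V\le U$ having a chain of length $m-1$.
\end{lemma}

\begin{proof}
For $m=1$ take $V=0$. For $m\ge2$, the restriction $g$ of $f$ to $U_2$ vanishes on some $R$ with $0<R<U_2$. Indeed, if $g=0$ take $R=U_1$. Otherwise $\Gamma_0$ and $\Gamma_g$ are distinct maximal subobjects of $U_2\oplus T$ which are not $\E$-simple. By the diamond axiom they have a non-zero common subobject $R$. Then $g$ vanishes on $R$, and so $R\ne U_2$.

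Now $0<U_2/R<\dots<U_m/R$ has length $m-1$. By induction, the induced morphism $U/R\to T$ vanishes on some $V/R$ having a chain of length $m-2$, and this $V$ is as required.
\end{proof}

\begin{theorem}\label{thm:diamond}
Diamond exact categories are Jordan-H\"older.
\end{theorem}

\begin{proof}
Only (M) remains to be checked. Let $X_0<\dots<X_n$ be a composition series of $X$. If (M) fails, then $X$ has a chain of length $n+1$. Apply Lemma \ref{lem:chain} to $X\to X_n/X_{n-1}$. We obtain a subobject $V$ with a chain of length $n$, whose inclusion factors through $X_{n-1}$. Apply the lemma to $V\to X_{n-1}\to X_{n-1}/X_{n-2}$, and continue in this way. After $n$ steps we have a subobject of $X$ with a chain of length one, hence non-zero, whose inclusion factors through $X_0=0$. This is absurd.
\end{proof}

\section{$\E$-Artin-Wedderburn categories}

In this section $\A$ is Krull-Schmidt: each object is a finite direct sum of objects with local endomorphism rings. Decompositions into indecomposables are then unique up to order and isomorphism.

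\subsection{The $\E$-Jacobson radical and the Jordan-H\"older property}

\begin{definition}\cite[Definitions 6.1 and 6.4]{BHT}\label{def:AW}
The radical $\rad_\E(X)$ is $\Int_X$ of the family of all non-zero maximal subobjects of $X$. We call $(\A,\E)$ \emph{Artin-Wedderburn} if the following are equivalent for each $X$:
\begin{enumerate}
\item[(AW1)] all sequences in $\E$ with middle term $X$ split,
\item[(AW2)] $X$ is $\E$-semisimple,
\item[(AW3)] $\rad_\E(X)=\{0\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:AW}
Krull-Schmidt Artin-Wedderburn exact categories are Jordan-H\"older.
\end{theorem}

\begin{proof}
We check the conditions of Proposition \ref{prop:key}.

(M) By Lemma \ref{lem:iso}, it suffices to find a maximal subobject of $X/U\neq0$. If there were none, then $\rad_\E(X/U)=\{0\}$ by the definition of the empty intersection. So $X/U$ would be $\E$-semisimple, and would have a maximal subobject after all.

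(Z) Distinct maximal subobjects $A,B$ are non-zero, so if they have zero intersection then $\rad_\E(X)=\{0\}$. By (AW1), every subobject of $X$ splits off from $X$, hence from any subobject containing it. Thus, for a composition series with factors $S_1,\dots,S_n$, we have
\[ S_1\oplus\dots\oplus S_n\;\cong\;X\;\cong\;B\oplus X/B. \]
By Krull-Schmidt, $X/B$ is isomorphic to one of the $S_i$, and $B$ to the direct sum of the others. The partial sums in $B$, followed by $X$, form the required series.
\end{proof}

\subsection{The Artin-Wedderburn exact structures for Nakayama algebras}

The proof of Theorem \ref{main} is complete. We now compare its hypotheses and its conclusion. In both examples, $k$ is a field, $\A=\fmod k[t]/(t^3)$, and $M_i=k[t]/(t^i)$ for $i=1,2,3$ are the indecomposables.

\begin{remark}\label{rem:easy}
As noted in \cite[Remark 6.5]{BHT}, we always have (AW1) $\Rightarrow$ (AW2) $\Rightarrow$ (AW3). Under (AW1), every subobject of an indecomposable summand of $X$ splits off, so that summand is $\E$-simple. In a direct sum of at least two $\E$-simples, the kernels of the projections have no non-zero common subobject. With fewer summands, the radical is the empty intersection.
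\end{remark}

\begin{example}[Artin-Wedderburn but not diamond]\label{ex:notdiamond}
The split exact structure is Artin-Wedderburn by Remark \ref{rem:easy}, since all objects satisfy (AW1). Consider
\[ g\colon U=M_1\oplus M_3\longrightarrow M_2,\qquad (a,b)\longmapsto ta+b. \]
Its kernel is generated by $(1,-t)$ and is isomorphic to $M_2$. A non-zero summand of $U$ inside this kernel would be a summand of the kernel, hence isomorphic to $M_2$, which Krull-Schmidt forbids. By Remark \ref{rem:graph}, the maximal subobjects $\Gamma_0$ and $\Gamma_g$ of $U\oplus M_2$ have zero intersection. They are not $\E$-simple, so the diamond axiom fails. Thus two subobjects can have isomorphic summands without having a non-zero common subobject, contrary to the last step in the proof of \cite[Theorem 6.8]{BHT}.
\end{example}

\begin{example}[Jordan-H\"older but not Artin-Wedderburn]\label{ex:notAW}
The short exact sequences which remain exact under $\Hom(M_2,-)$ form an exact structure $\E$, see \cite[Section 1]{DRSS}. They are the sequences on which $\delta(X)=(\dim X,\dim\Hom(M_2,X))$ is additive. From
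\[ \delta(M_1)=(1,1),\qquad \delta(M_2)=(2,2),\qquad \delta(M_3)=(3,2) \]
we see that $M_1\mono M_2\epi M_1$ is admissible, and that the $\E$-simples are $M_1$ and $M_3$. Their vectors are linearly independent, so $\delta(X)$ determines the factors of any composition series of $X$, and $\E$ is Jordan-H\"older. On the other hand, Remark \ref{rem:graph} applied to an injective map $M_2\to M_3$ gives $\rad_\E(M_2\oplus M_3)=\{0\}$, although $M_2\oplus M_3$ is not $\E$-semisimple.
\end{example}

Now let $\Lambda$ be a finite-dimensional Nakayama algebra. We use two facts from \cite[Sections VI.2 and VI.4]{ARS}. First, the indecomposable modules are uniserial, and the Auslander-Reiten sequences are
\[ \eta_M\colon\quad 0\to\rad M\to M\oplus(\rad M/\soc M)\to M/\soc M\to0, \]
where the \emph{top module} $M$ runs over the indecomposables of length at least two. Second, by a theorem of Auslander, a module $X$ is determined up to isomorphism by the numbers $\dim\Hom(C,X)$ with $C$ indecomposable.

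According to \cite[Theorems 6.11 and 6.12]{BHT}, the condition in a) below characterises both the Jordan-H\"older and the Artin-Wedderburn structures. The former assertion is true, so the latter is refuted by Example \ref{ex:notAW}. Our proof of a) combines the argument of Butler \cite{But} and Auslander \cite{Au} on Auslander-Reiten relations (see \cite[Corollary 3.18]{E18} for exact categories) with Enomoto's use of the Grothendieck group in \cite{E22}.

\begin{theorem}\label{thm:Nakayama}
Let $\E$ be an exact structure on $\fmod\Lambda$, and let $\B=\{M\mid\eta_M\in\E\}$.
\begin{enumerate}
\item[a)] $\E$ is Jordan-H\"older if and only if no module in $\B$ is $\E$-simple.
\item[b)] $\E$ is Artin-Wedderburn if and only if it is Jordan-H\"older and every morphism from an indecomposable which is not $\E$-simple to an $\E$-simple vanishes on a non-zero $\E$-subobject.
\end{enumerate}
\end{theorem}

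\begin{proof}
Let $F$ be the rational vector space with basis the isomorphism classes of indecomposables, and write $[X]\in F$ for the sum of the indecomposable summands of $X$. For a short exact sequence $\varepsilon\colon X\to Y\to Z$ and an indecomposable $C$, put
\[ [\varepsilon]=[Y]-[X]-[Z],\qquad d_C(\varepsilon)=\dim\Coker\big(\Hom(C,Y)\to\Hom(C,Z)\big). \]
Then $d_C(\varepsilon)$ is the value at $[\varepsilon]$ of the linear form $-\dim\Hom(C,-)$, and these forms separate the points of $F$ by Auslander's theorem. Also, $d_C(\eta_M)\neq0$ exactly when $C\cong M/\soc M$.

Suppose that $\varepsilon\in\E$ and $d_C(\varepsilon)\ne0$. Some pullback of $\varepsilon$ is then a non-split sequence ending in $C$. The Auslander-Reiten sequence ending in $C$ is a pushout of it, so belongs to $\E$. Comparing the values of all the $d_C$, we get, for every $\varepsilon\in\E$,
\[ [\varepsilon]=\sum_{M\in\B}c_M[\eta_M]\qquad\text{with } c_M\ge0, \]
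and some $c_M$ is positive unless $\varepsilon$ splits. Since $[\eta_M]$ is $[M]$ plus a combination of shorter modules, this has two consequences.
\begin{enumerate}
\item[(1)] The indecomposables outside $\B$ form a basis of $K=F/\langle[\varepsilon]\mid\varepsilon\in\E\rangle$.
\item[(2)] The middle term of a non-split $\varepsilon\in\E$ has a summand in $\B$, namely a longest $M$ with $c_M>0$. In particular, the indecomposables outside $\B$ are $\E$-simple.
\end{enumerate}

a) By (1) and (2), the stated condition says that the $\E$-simples are linearly independent in $K$. If they are, the class of $X$ in $K$ determines the factors of any composition series of $X$. Conversely, if $\E$ is Jordan-H\"older, then the multiplicity of each $\E$-simple is additive on $\E$ by Lemma \ref{lem:iso}. These multiplicities are linear forms on $K$ dual to the $\E$-simples, which are therefore independent.

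b) Let $\E$ be Artin-Wedderburn. It is Jordan-H\"older by Theorem \ref{thm:AW}. If a morphism from an indecomposable $M$ to an $\E$-simple $T$ vanishes on no non-zero subobject, then $\rad_\E(M\oplus T)=\{0\}$ by Remark \ref{rem:graph}, so $M$ is $\E$-simple.

Conversely, assume both conditions. Then (AW2) $\Rightarrow$ (AW1) follows from a) and (2). By Remark \ref{rem:easy}, it remains to prove (AW3) $\Rightarrow$ (AW2). Let $X$ have an indecomposable summand $M$ which is not $\E$-simple. As $M$ is uniserial, it has a smallest non-zero submodule $R$ which is an $\E$-subobject. Every morphism from $X$ to an $\E$-simple vanishes on $R$, so $R$ is a submodule of each maximal subobject $A$ of $X$. The map $R\to A$ has a cokernel and its composite with $A\mono X$ is an admissible monic, so $R\le A$ by \cite[Proposition 2.16]{Bu}. Finally, $X$ has non-zero maximal subobjects, being finite-dimensional and neither zero nor $\E$-simple. Hence $\rad_\E(X)\ne\{0\}$.
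\end{proof}

\end{document}
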